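\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\a{{\cal A}}
\def\n{{\cal N}}
\def\kk{{\cal K}}
\def\ot{\otimes}
\def\rb{\mathbb R}
\def\cb{\mathbb C}
\def\zp{\mathbb Z_{(p)}}
\def\eop{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]

\begin{document}
\title{Noncommutative Differential Geometry\\ of Arbitrary Order on Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the differential algebra with derivatives up to order $k$ on an
arbitrary manifold, giving a local basis and the rank of the module of forms in
every degree. The proof also works with divided powers, and it settles the
question whether the jet complex of crystalline cohomology, ordinary or
logarithmic, is locally free. We then classify the metrics on one-forms, the
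scalar field actions and the positive $U(1)$ Yang--Mills actions. The absence
of higher derivatives from the scalar action, found by Sitarz on the line for
$k=2$, holds on every manifold for $k\le 2$ and fails for all $k\ge3$. It is
restored for all $k$ if the metric is positive.
\end{abstract}

\section{Introduction}

In noncommutative geometry \cite{CON} the differential calculus is a structure
to be chosen, and even the functions on a manifold admit calculi in which they
do not commute with forms. Sitarz \cite{SIT} constructed such a calculus on the
real line, with $df$ depending on $f'$ and $f''$. He found that the forms of
each positive degree make a free module of rank two, and that the scalar action
reduces to the classical one. He suggested that this might explain the absence
of higher derivatives from physics, and he proposed the extension to general
manifolds as a problem.

Parts of this extension are known. Second order calculi related to the It\^o
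formula appear in \cite{DMH}, and on manifolds, with one additional one-form,
in \cite{DT,MAJ}. Baehr, Dimakis and M\"uller-Hoissen \cite{BDM} described
one-forms of any order over polynomial algebras, together with their
differentials. In algebraic geometry such complexes go back to Lieberman
\cite{LIE}. Their version with divided powers is the jet complex of Le Stum and
Quir\'os \cite{LQ}, which computes crystalline cohomology of higher level.
There the analogue of Sitarz's freeness statement turned out to be a problem.
It was asserted in \cite{LQ}, but Miyatani \cite[\S0.2]{MI1} found the proof to
be incorrect in degrees $r\ge3$. It is recorded as open in \cite{MI2}, where its
logarithmic version is needed as a hypothesis.

In this paper we prove freeness in all these settings, with an explicit basis
and a formula for the ranks (Theorem \ref{main}). Next we classify the metrics
(Theorem \ref{metric}), and finally we determine which scalar and gauge
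theories they produce (Theorems \ref{scalar} and \ref{gauge}).

\section{The Differential Algebra}

Let $M$ be a smooth manifold of dimension $n\ge1$, let $\a=C^\infty(M,\cb)$,
and fix $k\ge1$. We start from the usual model of the universal calculus. Let
$\n^r$ be the space of germs, along the diagonal, of smooth functions
$\omega(x_0,\dots,x_r)$ on $M^{r+1}$ which vanish whenever two neighbouring
arguments coincide. The operations
\begin{align*}
(\omega\rho)(x_0,\dots,x_{r+s})&=\omega(x_0,\dots,x_r)\,\rho(x_r,\dots,x_{r+s}),\\
(d\omega)(x_0,\dots,x_{r+1})&=\sum_j(-1)^j\omega(x_0,\dots,\widehat{x_j},\dots,x_{r+1}),\\
\omega^\star(x_0,\dots,x_r)&=(-1)^r\,\overline{\omega(x_r,\dots,x_0)}
\end{align*}
make $\n=\bigoplus\n^r$ a differential algebra, with
$(\omega\rho)^\star=\rho^\star\omega^\star$ and
$d(\omega^\star)=(-1)^r(d\omega)^\star$.

Put $\kk^0=0$. For $r>0$ let $\kk^r\subset\n^r$ consist of the elements whose
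Taylor series at every point of the diagonal lies in
$I_1^{k+1}+\dots+I_r^{k+1}$, where $I_j$ is the ideal of the submanifold
$x_{j-1}=x_j$. Then $\kk$ is a two-sided ideal stable under $\star$. By the
Leibniz rule so is $\kk+d\kk$, and we define
\begin{equation}
\Omega_k=\n/(\kk+d\kk). \label{def}
\end{equation}
No choices enter this definition. All the spaces are left $\a$-modules, so a
partition of unity allows us to study them in charts.

In a chart put $\theta^\alpha(x,y)=(y-x)^\alpha/\alpha!$ for each multi-index
$\alpha\ne0$. The binomial formula gives, as in \cite{BDM},
\begin{equation}
d\theta^\gamma=-\sum_{\alpha+\beta=\gamma,\ \alpha,\beta\neq0}\theta^\alpha\theta^\beta .
\label{dth}
\end{equation}
We call $|\alpha|$ the \emph{size} of $\alpha$. We call $\alpha$, or
$\theta^\alpha$, a \emph{letter} if $0<|\alpha|\le k$, and a product of letters
a \emph{word}. In $\Omega^1_k$ we have
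$df=\sum(\partial^\alpha f)\theta^\alpha$, summed over letters.

\begin{lemma}\label{local}
In a chart, $\Omega_k^r=\a\ot\Lambda^r$ as a left module, where $\Lambda$ is
the graded algebra generated over $\cb$ by the letters, with the relations
\begin{equation}
R_\gamma=\sum_{\alpha+\beta=\gamma,\ \alpha,\beta\ {\rm letters}}
\theta^\alpha\theta^\beta=0,\qquad k<|\gamma|\le2k. \label{rel}
\end{equation}
\end{lemma}
To see this, expand an element of $\n^r$ in the differences $x_j-x_{j-1}$. The
terms have the form $f(x_0)\theta^{\alpha_1}\cdots\theta^{\alpha_r}$, and the
element is in $\kk^r$ exactly when each nonzero term has some $|\alpha_j|>k$.
Hence $\n^r/\kk^r$ is free on the words of length $r$.

An element of $\kk^{r-1}$ is a finite sum of terms
$f\theta^{\alpha_1}\cdots\theta^{\alpha_{r-1}}$ with some $|\alpha_j|>k$, plus
a remainder vanishing on the diagonal to order greater than $kr$. The
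differential of the remainder vanishes to the same order, so it lies in
$\kk^r$. By (\ref{dth}) and the Leibniz rule, the differential of any other
term is, modulo $\kk^r$, either zero or $\pm f\,w R_\gamma w'$ with words
$w,w'$. All such expressions occur. \eop

In particular $\Omega_1$ is the de Rham algebra, and there is a surjection of
differential algebras $\pi:\Omega_k\to\Omega_1$.

\begin{observation}
For $M=\rb$ and $k=2$ put $dx=\theta^1$ and $\eta=-\theta^2$. Then
$f\,dx=dx\,f+2\eta f'$, $df=dx\,f'+\eta f''$ and $d\eta=dx\,dx$, while
(\ref{rel}) reads $dx\,\eta+\eta\,dx=0$, $\eta\eta=0$. This is the algebra of
\cite{SIT}.
\end{observation}

We shall find a basis of $\Lambda$ for more general coefficients, so as to
cover the jet complex too. Choose $\varepsilon\in\{0,1\}$ and one of two
normalisations:
\begin{itemize}
\item ordinary: $k$ is arbitrary and $\nu_\alpha=\alpha!$;
\item level $m$: $k=p^m$ for a prime $p$, and
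$\nu_\alpha=\prod_i\lfloor\alpha_i/p^m\rfloor!$.
\end{itemize}
Define rational numbers $c^\gamma_{\alpha\beta}$ by
\begin{equation}
\frac{1}{\nu_\gamma}\prod_{i=1}^n(t_i+u_i+\varepsilon t_iu_i)^{\gamma_i}
=\sum_{\alpha,\beta}c^\gamma_{\alpha\beta}\,
\frac{t^\alpha}{\nu_\alpha}\,\frac{u^\beta}{\nu_\beta},
\end{equation}
and let $\Lambda$ now be generated by the letters with the relations
\begin{equation}
R_\gamma=\sum_{\alpha,\beta\ {\rm letters}}c^\gamma_{\alpha\beta}\,
\theta^\alpha\theta^\beta=0,\qquad k<|\gamma|\le2k. \label{relc}
\end{equation}
The ordinary normalisation with $\varepsilon=0$ gives (\ref{rel}). Comparison
of degrees and the associativity of the law $t+u+\varepsilon tu$ show that
\begin{gather}
c^\gamma_{\alpha\beta}\ne0\quad\Longrightarrow\quad
\gamma=\alpha+\beta\ \ \hbox{or}\ \ |\gamma|<|\alpha|+|\beta|, \label{tri}\\
\sum_\gamma c^\gamma_{\alpha\beta}\,c^\lambda_{\gamma\delta}
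=\sum_\gamma c^\lambda_{\alpha\gamma}\,c^\gamma_{\beta\delta}. \label{ass}
\end{gather}

At level $m$ the coefficients lie in $\zp$. They are products over the
coordinates, so it is enough to check this for $n=1$. By Legendre's formula the
$p$-adic valuation of $a!/\nu_a$ is
$\tau(a)=\sum_{j=1}^m\lfloor a/p^j\rfloor$. A nonzero coefficient has
$\alpha=a+e$, $\beta=b+e$, $\gamma=a+b+e$ for some integers $a,b,e\ge0$, and
equals $\frac{\gamma!}{a!\,b!\,e!}\frac{\nu_\alpha\nu_\beta}{\nu_\gamma}$. Its
valuation is
\begin{equation}
\tau(\gamma)-\tau(a)-\tau(b)-\tau(e)
+v_p\Big(\frac{\nu_\alpha\nu_\beta}{\nu_a\nu_b\nu_e}\Big). \label{val}
\end{equation}
This is nonnegative, since $\tau$ is superadditive and the fraction is an
integer. For $e=0$ it is the number of carries out of the lowest $m$ digits
when $\alpha$ and $\beta$ are added in base $p$.

We first work over a field, in two cases. In each of them we split a
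multi-index $\gamma$ into a multiset $[\gamma]$ of \emph{parts} with sum
$\gamma$. Let $e_1,\dots,e_n$ be the unit multi-indices.
\begin{itemize}
\item[(0)] The field has characteristic zero, with either normalisation. Then
$[\gamma]$ consists of $\gamma_i$ copies of $e_i$ for each $i$.
\item[(P)] The field is $\mathbb F_p$, with the normalisation of level $m$.
Write $\gamma_i=\sum_{j=0}^m a_{ij}p^j$ with $0\le a_{ij}<p$ for $j<m$. Then
$[\gamma]$ consists of $a_{ij}$ copies of $p^je_i$ for each $i,j$.
\end{itemize}
In case (0) every finite multiset of parts is of the form $[\gamma]$. In case
(P) this is so exactly when each part of size less than $k$ occurs fewer than
$p$ times. In both cases, using (\ref{val}) for the second,
\begin{equation}
c^{\alpha+\beta}_{\alpha\beta}\neq0\ \hbox{in the field}
\quad\Longleftrightarrow\quad[\alpha+\beta]=[\alpha]\sqcup[\beta]. \label{carry}
\end{equation}

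List the parts of $\gamma$ by decreasing size, and those of equal size by
increasing $i$. The size of any part divides both $k$ and the sizes of all
earlier parts. We can therefore cut the list into consecutive blocks of total
size $k$, the last block being possibly smaller, without breaking a part. The
sum of each block is a letter whose parts are that block. These letters form a
word $w(\gamma)$ of length $\lceil|\gamma|/k\rceil$, which determines $\gamma$.

We call the words $w(\gamma)$ \emph{sorted}. A word is \emph{reduced} if no two
neighbouring letters in it form a sorted word. In case (0), for instance,
$\theta^\alpha\theta^\beta$ is sorted when $|\alpha|=k$ and no coordinate index
occurring in $\alpha$ exceeds one occurring in $\beta$.

In case (0) this is the sorting familiar from Veronese rings
\cite[Ch.~14]{STU}. For $\varepsilon=0$ the algebra $\Lambda$ is then the
quadratic dual of a quotient of such a ring, so that case is close to known
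results, see \cite{APP}. It does not suffice modulo $p$. For example, if
$p=k=n=2$, the word $\theta^{(1,1)}\theta^{(0,1)}$ has coefficient $2$ in
$R_{(1,2)}$ and cannot be eliminated. The idea of eliminating one word of
length two for each $\gamma$ is already in \cite{LQ}. The purpose of our choice
of parts is to make these eliminations compatible in all degrees.

We order the letters as follows: $\alpha>\alpha'$ if the earliest part whose
multiplicities in $[\alpha]$ and $[\alpha']$ differ is more frequent in
$[\alpha]$. Of two words, the longer is the greater. At equal length, the word
of \emph{smaller} total size is the greater, and remaining ties are broken
lexicographically. This is a well-ordering compatible with multiplication.

\begin{lemma}\label{words}
(a) A word of length at least two is sorted if and only if each pair of
neighbouring letters in it is sorted.

(b) Among the words of the same length as $w(\gamma)$ whose letters together
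have the parts $[\gamma]$, the word $w(\gamma)$ is the greatest.
\end{lemma}
A word is sorted precisely when the following hold: all letters but the last
have size $k$; the parts, listed letter after letter, are in the prescribed
order; and, in case (P), no part of size less than $k$ occurs $p$ or more times
in total. The first two conditions concern only neighbouring letters. Assume
them, and suppose in case (P) that a part of size less than $k$ occurs in two
letters which are not neighbours. A letter between them then has size $k$ and
consists of copies of this part alone. It contains at least $p$ copies, which
is impossible. So the third condition also concerns only neighbours, and (a)
follows.

Part (b) is trivial for $|\gamma|\le k$. Otherwise the first letter of
$w(\gamma)$ contains all available copies of each part preceding the one at
which the cut falls, and as many copies of that one as the size $k$ allows. It
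is thus the greatest letter $\alpha$ with $[\alpha]\subset[\gamma]$. We remove
it and use induction. \eop

\begin{lemma}\label{basis}
In cases (0) and (P) the reduced words form a basis of $\Lambda$. The number
$a_r$ of reduced words of length $r$ is the same in both cases, and
\begin{equation}
\sum_{r\ge0}a_rs^r=\Bigg((1+s)\sum_{r\ge0}\binom{kr+n}{n}(-s)^r\Bigg)^{-1}.
\label{hilb}
\end{equation}
\end{lemma}
By (\ref{tri}), (\ref{carry}) and Lemma \ref{words}(b), the greatest word
occurring in $R_\gamma$ is $w(\gamma)$. We use the diamond lemma
\cite[Theorem 1.2]{BER} in the following form. Suppose quadratic relations have
distinct leading words, and normalise the leading coefficients to $1$. Suppose
that, whenever $R$ and $R'$ have leading words $xy$ and $yz$, the element
$Rz-xR'$ is a linear combination of products of a relation and a letter, in
either order, with leading words smaller than $xyz$. Then the words containing
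no leading word form a basis of the quotient.

By Lemma \ref{words}(a) the words $xyz$ in question are the words $w(\lambda)$
with $2k<|\lambda|\le3k$. For such $\lambda$ we have, in the free algebra,
\begin{equation}
\sum_{\gamma,\delta}c^\lambda_{\gamma\delta}\,R_\gamma\,\theta^\delta
=\sum_{\alpha,\gamma}c^\lambda_{\alpha\gamma}\,\theta^\alpha R_\gamma ,
\label{syz}
\end{equation}
where $\alpha,\delta$ run over letters and $k<|\gamma|\le2k$. Indeed, the
coefficients of $\theta^\alpha\theta^\beta\theta^\delta$ on the two sides are
the two sides of (\ref{ass}), because by (\ref{tri}) no other $\gamma$
contributes there.

A nonzero term on the left of (\ref{syz}) has leading word
$w(\gamma)\theta^\delta$. By (\ref{tri}) and (\ref{carry}), either its size
exceeds $|\lambda|$, or $[\gamma]\sqcup[\delta]=[\lambda]$. In both cases it is
at most $w(\lambda)$. Equality holds for just one term, in which $\delta$ is
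the last letter of $w(\lambda)$ and $\gamma=\lambda-\delta$. The coefficient of
this term is nonzero by (\ref{carry}). The same is true on the right, with the
first letter in place of the last. The two distinguished terms contain
$w(\lambda)$ with equal coefficients, since (\ref{syz}) is an identity. Hence
(\ref{syz}) expresses $Rz-xR'$ in the required way, and the reduced words are a
basis.

It remains to count them, which is a standard argument. The number of sorted
words of length $r\geq1$ is
\[
b_r=\binom{kr+n}{n}-\binom{k(r-1)+n}{n},
\]
and $b_0=1$. Consider the ways of cutting a given nonempty word into a sorted
word followed by a reduced one, empty factors being allowed. By Lemma
\ref{words}(a) this is possible only if, for some $i\ge0$, the first $i$
neighbouring pairs are sorted and the others are not. There are then exactly
two cuts, after $i$ and after $i+1$ letters. Therefore
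$\sum_j(-1)^jb_ja_{r-j}=0$ for $r\ge1$, which is (\ref{hilb}). \eop

Let us recall the jet complex of order $k=p^m$ \cite{LQ,MI1}. Here $X$ is a
smooth scheme of relative dimension $n$ over a base with divided powers of
level $m$, on which $p$ is locally nilpotent. The complex is defined as in
(\ref{def}). Functions on $M^{r+1}$ are replaced by the level $m$ divided power
envelope of the diagonal in $X^{r+1}$, and $\kk$ is generated by the $(k+1)$-st
step of the divided power filtration in degree one.

In local coordinates, with $t=y-x$, the envelope in $X^2$ is a free
${\cal O}_X$-module on elements $\theta^\alpha$ which obey the identities of
$t^\alpha/\nu_\alpha$, and that step is spanned by those with $|\alpha|>k$
\cite[\S1.5]{BT}. Likewise $\n^r$ is free on the $r$-fold products of the
$\theta^\alpha$, $\alpha\neq0$. In the logarithmic version \cite{MI2} one has
$t_i=y_i/x_i-1$ instead, and these variables compose by the law $t+u+tu$. Thus
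\[
d\theta^\gamma=-\sum_{\alpha,\beta\ne0}c^\gamma_{\alpha\beta}\,\theta^\alpha\theta^\beta,
\]
with $\varepsilon=0$ in the first version and $\varepsilon=1$ in the second.
The proof of Lemma \ref{local}, now with no remainder, identifies the $r$-th
term locally with ${\cal O}_X\ot_{\zp}\Lambda^r$, where $\Lambda$ is defined by
(\ref{relc}) over $\zp$.

\begin{theorem}\label{main}
Let $a_r$ be given by (\ref{hilb}).

(a) For every manifold and all $k,r$, the left module $\Omega_k^r$ is locally
free of rank $a_r$. In any chart the reduced words of case (0) are a basis.

(b) For all $p,m,n,r$, the $r$-th term of the jet complex of order $k=p^m$, and
that of the logarithmic jet complex, is locally free of rank $a_r$. In local
coordinates the reduced words of case (P) are a basis.
\end{theorem}
Part (a) follows from Lemmas \ref{local} and \ref{basis}. For (b), consider the
finitely generated $\zp$-module $\Lambda^r$. The $a_r$ reduced words of case
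(P) span $\Lambda^r/p\Lambda^r$, so by Nakayama's lemma they span $\Lambda^r$.
They then span $\Lambda^r\ot\mathbb Q$, which has dimension $a_r$ by case (0).
Hence they are linearly independent, and $\Lambda^r$ is free on them. \eop

Part (b) answers the question left open in \cite[\S0.2]{MI1} and proves the
freeness hypothesis of \cite{MI2}. For $n=1$ formula (\ref{hilb}) gives
$a_r=k(k-1)^{r-1}$ for $r\ge1$, so the constant rank two in \cite{SIT} is
special to $k=2$. For $k=2$ and $n=4$ the series is
\[
\frac{(1+s)^4}{1-10s+5s^2}=1+14s+141s^2+1344s^3+\cdots .
\]

\section{Metric}

We return to a smooth manifold. Following the definition for one-forms in
\cite{SIT}, we call a bimodule map $G:\Omega_k^r\ot_\a\Omega^r_k\to\a$ a
\emph{metric} on $r$-forms. It is \emph{hermitian} if
$\overline{G(\omega,\rho)}=G(\rho^\star,\omega^\star)$, and \emph{positive} if
$G(\omega^\star,\omega)\ge0$ at every point for all $\omega$.

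For a bimodule $E$ let $[\a,E]$ be the submodule of locally finite sums of
commutators $ef-fe$. Bimodule maps $E\to\a$ are the same as $\a$-linear
functionals on $E/[\a,E]$. We compute this quotient for
$T=\Omega^1_k\ot_\a\Omega^1_k=\n^2/\kk^2$ and for $\Omega^2_k$.

Let $I^j$ denote the functions on $M\times M$ vanishing to order $j$ on the
diagonal. Put $P_j=I^2/I^{j+1}$, with $\a$ acting through the first argument.
Define
\begin{equation}
(\sigma\omega)(x,y)=\omega(x,y,x),\qquad \ell=2\lfloor k/2\rfloor+1 .
\end{equation}

\begin{lemma}\label{central}
The maps $\sigma$ and $\pi$ induce isomorphisms
\[
T/[\a,T]\cong P_{k+1}\oplus\Omega^2_1,\qquad
\Omega^2_k/[\a,\Omega^2_k]\cong P_\ell\oplus\Omega^2_1 .
\]
\end{lemma}
In a chart put $t=x_1-x_0$ and $u=x_2-x_1$. The module $T$ is spanned by the
monomials $t^\alpha u^\beta$ with $\alpha,\beta\ne0$, subject only to the
vanishing of those with $|\alpha|>k$ or $|\beta|>k$. The map $\sigma$ sets
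$u=-t$, so it is well defined with values in $P_{k+1}$.

The commutator with $f$ is multiplication by $f(x_0+t+u)-f(x_0)$. Hence
$[\a,T]$ is spanned by the elements $(t_i+u_i)t^\alpha u^\beta$ with
$\alpha,\beta\neq0$. These relations say that the class of
$(-1)^{|\beta|}t^\alpha u^\beta$ does not change when some $e_i$ is moved
between $\alpha$ and $\beta$, both staying nonzero.

Fix $\gamma=\alpha+\beta$. If $|\gamma|\ge3$, such moves connect all the
decompositions of $\gamma$, since we can reduce $\alpha$ to a single $e_i$ and
pass from $e_i$ to $e_j$ through $e_i+e_j$. If $|\gamma|\ge k+2$, one
decomposition has $|\alpha|>k$, so all the classes vanish. If
$3\le|\gamma|\le k+1$, one free generator remains, which $\sigma$ sends to
$t^\gamma$ and $\pi$ to zero. For $|\gamma|=2$ there are no relations, and
$\sigma$ and $\pi$ extract the symmetric and antisymmetric parts of $t_iu_j$.
This gives the first isomorphism.

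For the second we must also divide by the relations
$\gamma!\,R_\gamma=(t+u)^\gamma-t^\gamma-u^\gamma$ with $|\gamma|>k$. They are
killed by $\pi$, and also by $\sigma$ if $|\gamma|\geq k+2$. If $|\gamma|=k+1$,
then $\sigma(\gamma!\,R_\gamma)=-(1+(-1)^{k+1})t^\gamma$. So $P_{k+1}$ is
unchanged for even $k$ and is reduced to $P_k$ for odd $k$. \eop

We call a metric on one-forms \emph{nondegenerate} if the matrix
$G(\theta^\alpha,\theta^\beta)$, indexed by letters, is invertible in every
chart.

\begin{theorem}\label{metric}
The metrics on $\Omega^1_k$ are exactly those given by
\begin{equation}
G(df,dg)=\tfrac12\big(D(fg)-fDg-gDf\big)+iB^{jl}\partial_jf\,\partial_lg ,
\label{met}
\end{equation}
where $B$ is a complex bivector field and $D$ is a differential operator of
order at most $k+1$ with $D1=0$. The metric determines $B$, and it determines
$D$ up to a vector field. It is hermitian if and only if $B$ is real and $D$
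can be chosen real. Nondegenerate metrics exist if and only if $n=1$ or $k=1$.
\end{theorem}
The $\a$-linear functionals on $P_{k+1}$ are the maps
$h\mapsto-\frac12D_yh(x,y)|_{y=x}$, where $D=\sum D_\gamma\partial^\gamma$ has
order at most $k+1$ and is taken modulo operators of order at most one. Those
on $\Omega^2_1$ are the bivector fields. Since
\[
\sigma(df\ot dg)=-(f(y)-f(x))(g(y)-g(x)),
\]
Lemma \ref{central} gives (\ref{met}) and the uniqueness statement. The metric
$\overline{G(\rho^\star,\omega^\star)}$ corresponds to $(\bar D,\bar B)$, which
gives the condition for hermiticity.

Finally, $G(\theta^\alpha,\theta^\beta)=0$ if $|\alpha|+|\beta|>k+1$. Thus the
$\binom{n+k-1}{k}$ rows with $|\alpha|=k$ are supported in $n$ columns. For
$n,k\ge2$ we have $\binom{n+k-1}{k}>n$, and the matrix is singular. For $n=1$
it is triangular with respect to the antidiagonal, whose entries are nonzero
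multiples of $D_{k+1}$, so it is invertible when $D_{k+1}$ has no zeros. For
$k=1$ any Riemannian metric will do. \eop

Formula (\ref{met}) has the shape of the Hochschild--Kostant--Rosenberg
decomposition of a 2-cocycle \cite{HKR}. What we shall need is the exact range
of orders of $D$. Positivity restricts it much further, by an argument similar
to Pawula's for the order of diffusion generators \cite{PAW}.

\begin{lemma}\label{pos}
For $r\geq1$ the formula $\langle\omega,\rho\rangle=G(\omega^\star,\rho)$
identifies the positive metrics on $\Omega^r_k$ with the positive semidefinite
$\a$-valued hermitian forms on $\Omega^r_k/[\a,\Omega^r_k]$. In particular,
every positive metric on $\Omega^1_k$ factors through the de Rham one-forms.
\end{lemma}
Let $G$ be positive, take a real function $f$, and put
$C\omega=\omega f-f\omega$. Then
\[
\langle C\omega,\rho\rangle=G(f\omega^\star-\omega^\star f,\rho)
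=G(\omega^\star,\rho f-f\rho)=\langle\omega,C\rho\rangle .
\]
The operator $C$ is multiplication by $f(x_r)-f(x_0)$, so $C^{kr}=0$. Suppose
that $j\ge1$ and $C^{j+1}\omega$ has norm zero. The Cauchy--Schwarz inequality
at each point gives
\[
\langle C^j\omega,C^j\omega\rangle=\langle C^{j-1}\omega,C^{j+1}\omega\rangle=0 .
\]
By descending induction $C\omega$ has norm zero, so it is orthogonal to all
forms. Hence the form descends to the quotient. Conversely, the left and right
actions agree on the quotient, so any positive semidefinite hermitian form on
it defines a positive metric. For $r=1$ the commutators span the
$\theta^\alpha$ with $|\alpha|\ge2$, which is the kernel of $\pi$. \eop

\section{Field Theory}

We now consider the two models of \cite{SIT} for arbitrary $M$ and $k$. We
integrate against an arbitrary smooth positive density $\mu$, which includes
the case of a density built from the metric. Formal adjoints with respect to
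$\mu$ are denoted by $\dagger$.

\subsection{Scalar Field Theory}

For a hermitian metric on one-forms and a compactly supported $\phi\in\a$ the
action is
\begin{equation}
S(\phi)=\int_M G\big((d\phi)^\star,d\phi\big)\,\mu .
\end{equation}

\begin{theorem}\label{scalar}
The actions obtained in this way are exactly
\begin{equation}
S(\phi)=\int_M\bar\phi\,(L+iV)\phi\;\mu ,\qquad
V^l=-\mu^{-1}\partial_j(\mu B^{jl}), \label{act}
\end{equation}
where $B$ is a real bivector field and $L=L^\dagger$ is a real differential
operator of order at most $2\lceil k/2\rceil$ with $L1=0$. In particular, $k=2$
gives the same actions as $k=1$, while for every $k\ge3$ there are field
equations of order four or more. If $G$ is positive, the field equation has
order at most two for every $k$.
\end{theorem}
We insert (\ref{met}) with real $D$ and $B$ and integrate by parts. This gives
(\ref{act}) with
\[
L=\tfrac12\big((D^\dagger1)-D-D^\dagger\big).
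\]
The operator $L$ is real and symmetric, it kills constants, and its order is at
most $k+1$. A real symmetric operator has even order, because taking the
adjoint multiplies a real leading term of order $j$ by $(-1)^j$. The order is
therefore at most $2\lceil k/2\rceil$. Conversely, any $L$ as in the statement
is obtained from $D=-L$. The last assertion follows from Lemma \ref{pos}. \eop

For example, take $M=\rb$, $k=3$ and $D=\partial^2-\kappa\,\partial^4$ with a
real constant $\kappa\ne0$. The metric is hermitian, nondegenerate and
translation invariant, and with $\mu=dx$ we get
\[
S(\phi)=\int_\rb\big(|\phi'|^2+\kappa|\phi''|^2\big)\,dx .
\]
This contains the term whose absence was observed in \cite{SIT}.

\subsection{Gauge Theory}

A $U(1)$ connection is a form $A\in\Omega^1_k$ with $A^\star=-A$, and its
curvature is $F=dA+AA$. Choose a representative of $A$ in $\n^1$ with the same
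symmetry and put $U=1+A$. Then
\begin{equation}
U(y,x)=\overline{U(x,y)},\qquad F(x,y,z)=U(x,y)U(y,z)-U(x,z), \label{curv}
\end{equation}
and a gauge transformation $g$ replaces $U$ by $g(x)^{-1}U(x,y)g(y)$. The
imaginary one-form $a=\pi A$ is an ordinary gauge potential.

The function $H=|U|^2-1$ is real, symmetric, gauge invariant and zero on the
diagonal. By (\ref{curv}) it equals $\sigma F$, so its class in $P_\ell$
depends only on $A$. To write it in terms of tensors, fix an auxiliary
Riemannian metric and parametrise nearby pairs of points as $x=\exp_z(-v/2)$,
$y=\exp_z(v/2)$. As $H$ is even in $v$,
\begin{equation}
H=\sum_{j=1}^{\lfloor k/2\rfloor}h_j(z)(v,\dots,v)\pmod{I^{\ell+1}}, \label{hh}
\end{equation}
where $h_j$ is a real symmetric tensor field of rank $2j$. Let $\nabla_s$ be
the symmetrised covariant derivative, and put
\begin{equation}
H_q=\sum_{1\le j\le q/2}\frac{\nabla_s^{\,q-2j}h_j}{2^{q-2j}\,(q-2j)!},
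\qquad 2\le q\le\ell . \label{hq}
\end{equation}

\begin{theorem}\label{gauge}
The fields $a,h_1,\dots,h_{\lfloor k/2\rfloor}$ can be prescribed
independently. The Lagrangians $G(F^\star,F)$, with $G$ a positive metric on
$\Omega^2_k$, are exactly the positive semidefinite hermitian forms, with
smooth coefficients, in the tensors $da,H_2,\dots,H_\ell$.
\end{theorem}
Given the fields, define $H$ by the sum in (\ref{hh}) and put
$U=\sqrt{1+H}\,\exp(a_z(v))$ near the diagonal. This is a connection with the
prescribed data.

By Lemmas \ref{central} and \ref{pos} the Lagrangians are exactly the positive
semidefinite forms in $\pi F=da$ and $\sigma F=H\in P_\ell$. We identify
$P_\ell$, as a module, with the symmetric tensor fields of ranks $2,\dots,\ell$
by writing $y=\exp_x t$ and expanding in $t$. Along the geodesic
$c(s)=\exp_x(st)$, the $i$-th derivative of $h_j(\dot c,\dots,\dot c)$ at $s=0$
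is $(\nabla_s^ih_j)(t,\dots,t)$. Its value at $s=1/2$ is the $j$-th term of
(\ref{hh}). Taylor's formula now shows that the components of $H$ are
(\ref{hq}). \eop

Thus the potential $a$ enters a positive Lagrangian only through $da$, whatever
the order of the calculus. The new fields, however, can have kinetic terms.
Since $H_2=h_1$ and $H_3=\frac12\nabla_sh_1$, for every $k\ge2$ and every real
$\kappa$ we can obtain
\begin{equation}
{\cal L}=|da|^2+|\nabla_sh_1|^2+\kappa^2|h_1|^2 .
\end{equation}

On the line with $k=2$, write $A=dx\,i\Phi+\eta(\Psi+i\Phi')$ as in \cite{SIT}.
Then $H=-\chi\,(y-x)^2+\cdots$ with $\chi=\Psi-\Phi^2$, and
${\cal L}=(\chi')^2+\kappa^2\chi^2$ describes a massive scalar field. The
Lagrangians $\chi$ and $\chi^2$ of \cite{SIT} have no dynamics. The kinetic
term becomes available here because we choose the metric on two-forms
independently of the metric on one-forms.

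\section{Conclusions}

The calculus of order $k$ has locally free modules of forms in every dimension
and degree, and their ranks are given by (\ref{hilb}). The same holds for the
ordinary and logarithmic jet complexes. In each case the reason is the identity
(\ref{syz}), together with a choice of leading words whose coefficients are
invertible.

The cancellation of higher derivatives in \cite{SIT} is an effect of parity. A
metric contains an operator of order $k+1$, and only its symmetric part
contributes to the scalar action beyond order zero. For $k=2$ this leaves order
two, but for $k\ge3$ it does not. Middle linearity alone therefore does not
exclude higher derivatives from scalar actions. Together with positivity it
does, for all $k$.

We have not classified the indefinite metrics on two-forms, which may give
further gauge theories. It would also be interesting to know whether the same
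basis works for the $q$-deformed jet complex of \cite{LI}.

\end{document}
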